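\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\renewcommand{\subset}{\subseteq}
\renewcommand{\hat}{\widehat}
\renewcommand{\epsilon}{\varepsilon}
\def\E{\mathcal{E}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}

\title[Minimal extrapolation by least squares]{Beurling minimal extrapolation by means of least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a complex measure on the torus $\T^d$, and let $\Lambda\subset\Z^d$ be finite. A \emph{minimal extrapolation} is a measure of least total variation whose Fourier coefficients agree with those of $\mu$ on $\Lambda$. Benedetto and Li proved that all minimal extrapolations are supported in one closed null set, unless exactly one of the prescribed coefficients has modulus equal to the least total variation. When two or more coefficients have this modulus, the set is an explicit intersection of periodic hyperplanes. We give a short, self-contained proof of their full theorem. It uses neither convex duality nor the polar decomposition of measures. In their place, we solve one finite-dimensional least squares problem, weighted by the minimal extrapolations themselves, and expand a square.
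\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

An optical instrument records only the low frequencies of an object, and \emph{super-resolution} is the attempt to supply the others. A standard method models the object as a measure and selects, among the measures that fit the data, one of least total variation \cite{dCG,CFG}. It is then important to know what such a measure can look like. Benedetto and Li \cite{BL}, extending work of Beurling on the line \cite{Beu}, showed that it is singular in all but one exceptional case. Our purpose is to give an elementary proof of their theorem.

\subsection{Problem statement}

Write $M(\T^d)$ for the complex Radon measures on $\T^d=(\R/\Z)^d$. For $\nu\in M(\T^d)$, let $|\nu|$ be its variation, $\|\nu\|=|\nu|(\T^d)$ its norm, and $\supp(\nu)$ the support of $|\nu|$. Set
\[
e_m(x)=e^{2\pi im\cdot x},\qquad
\hat\nu(m)=\int_{\T^d}\overline{e_m}\ d\nu,\qquad m\in\Z^d.
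\]
Fix $\mu\in M(\T^d)$ and a finite set $\Lambda\subset\Z^d$. An \emph{extrapolation} is a measure $\nu$ with $\hat\nu=\hat\mu$ on $\Lambda$. Let
\[
\epsilon=\inf\{\|\nu\|\colon \nu\text{ is an extrapolation}\},\qquad
\Gamma=\{m\in\Lambda\colon|\hat\mu(m)|=\epsilon\}.
\]
The extrapolations of norm $\epsilon$ are called \emph{minimal}, and they form a set $\E$. This set is non-empty, since it contains any weak-$\ast$ cluster point of a minimizing sequence. (Remark \ref{rem existence} shows that the proof can do without this fact.) The problem is to locate the supports of the members of $\E$.

Throughout, $V$ is the linear span of $\{e_m\colon m\in\Lambda\}$. A \emph{lattice on $\T^d$} is a translate of $G/\Z^d$, where $G$ is a lattice in $\R^d$ containing $\Z^d$.

\subsection{Background}

The result to be proved is the following.

\begin{theorem}[Benedetto and Li, Theorem 1.4, \cite{BL}]
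\label{thm BL}
For every $\mu\in M(\T^d)$ and every finite $\Lambda\subset\Z^d$, the following hold.
\begin{enumerate}[(a)]
\item
If $\#\Gamma=0$, then a single closed set $S\subset\T^d$ of Lebesgue measure zero contains the support of every minimal extrapolation.
\item
If $\#\Gamma\geq2$, then the same is true with
\begin{equation}
\label{S}
S=\bigcap_{\substack{m,n\in\Gamma\\ m\neq n}}\{x\in\T^d\colon x\cdot(m-n)+\alpha_{m,n}\in\Z\},
\end{equation}
where $\alpha_{m,n}\in\R/\Z$ is given by $e^{2\pi i\alpha_{m,n}}=\hat\mu(m)/\hat\mu(n)$. If, moreover, the differences of elements of $\Gamma$ include $d$ linearly independent vectors $p_1,\dots,p_d$, then this $S$ is a lattice on $\T^d$.
\end{enumerate}
In both cases all minimal extrapolations are singular. When $d=1$, the set $S$ is finite in both cases, so they are discrete.
\end{theorem}

The proof in \cite{BL} is built on a \emph{dual certificate}, that is, a polynomial $\varphi\in V$ with
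\begin{equation}
\label{certificate}
|\varphi|\leq1\ \text{ on all of }\T^d
\qquad\text{and}\qquad
\int_{\T^d}\overline\varphi\ d\mu=\epsilon.
\end{equation}
The Hahn-Banach and Riesz representation theorems identify $\epsilon$ with the value of a dual problem, and the Arzel\`a-Ascoli theorem shows that this value is attained. The Radon-Nikodym theorem provides the sign of a minimal extrapolation, which is then shown to equal $\varphi$. Two further facts are used without proof: a trigonometric polynomial of constant modulus is a monomial, and the zero set of a non-trivial real-analytic function has measure zero.

One can reach \eqref{certificate} more quickly by quoting a separation theorem or strong duality for convex programs, see \cite{DP} and \cite[Section 2.2]{FGW}. Certificates also underlie the work of Debarre, Denoyelle, and Fageot \cite{DDF}, who obtain a finer description of $\E$ for real measures on $\T$ and $\Lambda=\{-M,\dots,M\}$. We know of no earlier proof of Theorem \ref{thm BL} that avoids them.

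\subsection{Our approach}

Duality is needed in \eqref{certificate} in order to bound $\varphi$ on the whole torus. The theorem, however, only requires that $|\varphi|=1$ on the supports of the minimal extrapolations, and linear algebra produces such a polynomial. Normalize so that $\epsilon=1$, and let $\rho$ be an average of the probability measures $|\nu|$, $\nu\in\E$. Least squares in $L^2(\rho)$ gives an extrapolation $\varphi\rho$ with $\varphi\in V$ and $\int|\varphi|^2\,d\rho\leq1$. No extrapolation has norm less than $1$, so $\int|\varphi|\,d\rho\geq1$. These two inequalities force $|\varphi|=1$ on $\supp(\rho)$.

We compare this argument with earlier work under three headings.

\begin{enumerate}[(a)]
\item
\emph{What is removed}. There is no dual problem, no separation or extension theorem, no sign of a measure, and no theorem on analytic functions. The tools are finite-dimensional inner product spaces, the Cauchy-Schwarz inequality, Fubini's theorem, and the fact that a non-zero polynomial in one variable has finitely many roots. The two facts left unproved in \cite{BL} are replaced by Proposition \ref{prop level}, which we prove.

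\item
\emph{What is different}. Our polynomial is not a certificate obtained by other means. It can exceed $1$ in modulus, see Example \ref{ex certificate}. Consequently it locates the minimal extrapolations, as the theorem asks, but it does not provide a test for minimality.

\item
\emph{What is borrowed}. The plan of confining the supports to a set $\{|\varphi|=1\}$, with monomials accounted for by $\Gamma$, is that of \cite{BL}. Extrapolating by a weight times a trigonometric polynomial is the method of Byrne and Fitzgerald \cite{BF}. The closest antecedent of Proposition \ref{prop weight} is the observation behind iteratively reweighted least squares: an $\ell^1$ minimizer $x$ with non-zero entries also minimizes the $\ell^2$ norm with weights $1/|x_j|$, see \cite[Section 1]{DDFG}. A related principle in optimal design goes back to Elfving \cite{Elf}. Replacing a family of measures by a countable average is a standard device, e.g., \cite{HS}, and the change of variable in Proposition \ref{prop level} is Kronecker's substitution. Our contribution is to show that these elementary ideas suffice for Theorem \ref{thm BL}.
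\end{enumerate}

\subsection{Outline}

Section \ref{section theory} is the complete proof. Section \ref{section level} treats level sets of trigonometric polynomials, Section \ref{section weight} constructs $\rho$ and $\varphi$, and Section \ref{section proof} deduces the theorem. Section \ref{section examples} illustrates the construction and is not needed for the proof.

\section{Mathematical Theory}
\label{section theory}

\subsection{A preliminary result}
\label{section level}

\begin{proposition}
\label{prop level}
If $\varphi=\sum_{m\in\Lambda}a_me_m$ has at least two non-zero coefficients, then the closed set $S=\{x\in\T^d\colon|\varphi(x)|=1\}$ has Lebesgue measure zero. It is finite if $d=1$.
\end{proposition}

\begin{proof}
Let $v=(1,K,\dots,K^{d-1})$, where the integer $K$ is so large that the integers $m\cdot v$, $m\in\Lambda$, are distinct. For each $x\in\T^d$, the polynomial
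\[
g(t)=\varphi(x+tv)=\sum_kb_ke^{2\pi ikt},\qquad t\in\T,
\]
then has at least two non-zero coefficients. Let $r<s$ be its lowest and highest frequencies. The coefficient of $e^{2\pi i(s-r)t}$ in $|g|^2-1$ is $b_s\overline{b_r}\neq0$. Hence $|g|^2-1$ has finitely many zeros, that is, $x+tv\in S$ for only finitely many $t\in\T$. If $d=1$, this says that $S$ is finite. For any $d$, translation invariance and Fubini's theorem show that the measure of $S$ is
\[
\int_{\T^d}\int_\T\mathbf 1_S(x+tv)\ dt\ dx=0. \qedhere
\]
\end{proof}

\subsection{A least squares extrapolation}
\label{section weight}

The next proposition takes the place of duality. Below, $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the norms of $L^1(\rho)$ and $L^2(\rho)$.

\begin{proposition}
\label{prop weight}
Suppose $\epsilon=1$. There are a probability measure $\rho$ on $\T^d$ and a polynomial $\varphi\in V$ with the following properties.
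\begin{enumerate}[(a)]
\item
$\supp(\nu)\subset\supp(\rho)$ for every $\nu\in\E$.
\item
$\varphi\rho$ is an extrapolation, i.e., $\int\varphi\,\overline{e_m}\,d\rho=\hat\mu(m)$ for every $m\in\Lambda$.
\item
$|\varphi|=1$ on $\supp(\rho)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\indent
\begin{enumerate}[(a)]
\item
Choose a dense sequence $x_1,x_2,\dots$ in $\bigcup_{\nu\in\E}\supp(\nu)$, repetitions allowed, and choose $\nu_j\in\E$ with $x_j\in\supp(\nu_j)$. The support of the probability measure
\[
\rho=\sum_{j=1}^\infty2^{-j}|\nu_j|
\]
is closed and contains every $x_j$, so it contains the whole union.

\item
For $f\in V$, let $L(f)=\int\overline f\,d\mu$. Each $\nu_j$ is an extrapolation, so $|L(f)|=|\int\overline f\,d\nu_j|\leq\int|f|\,d|\nu_j|$. Averaging over $j$ gives
\[
\forall f\in V,\quad |L(f)|\leq\|f\|_1\leq\|f\|_2.
\]
Thus $L$ is a well-defined conjugate-linear functional, of norm at most $1$, on the image of $V$ in $L^2(\rho)$. This image is a finite-dimensional inner product space, so there is $\varphi\in V$ with $\|\varphi\|_2\leq1$ and $L(f)=\int\varphi\overline f\,d\rho$ for all $f\in V$. Take $f=e_m$.

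\item
Every extrapolation has norm at least $1$, so $\|\varphi\|_1=\|\varphi\rho\|\geq1$. Therefore,
\[
\int_{\T^d}(1-|\varphi|)^2\ d\rho=1-2\|\varphi\|_1+\|\varphi\|_2^2\leq0.
\]
The integrand is continuous and non-negative, so it vanishes on $\supp(\rho)$. \qedhere
\end{enumerate}
\end{proof}

\subsection{The theorem of Benedetto and Li}
\label{section proof}

\begin{proof}[Proof of Theorem \ref{thm BL}]
If $\epsilon=0$, then $\E=\{0\}$, so part (a) is trivial, and part (b) does not arise because its quotients $\hat\mu(m)/\hat\mu(n)$ presuppose $\epsilon>0$. Otherwise, dividing $\mu$ by $\epsilon$ leaves $\Gamma$, the $\alpha_{m,n}$, and the supports unchanged. So assume $\epsilon=1$, and take $\rho$ and $\varphi$ from Proposition \ref{prop weight}. By Proposition \ref{prop weight}a, it is enough to prove the support assertions for $\rho$.
\begin{enumerate}[(a)]
\item
By Proposition \ref{prop weight}c, $\supp(\rho)$ lies in $S=\{x\in\T^d\colon|\varphi(x)|=1\}$, and in particular $\varphi\neq0$. If $\varphi=ce_m$ with $m\in\Lambda$, then $|c|=1$, and $\hat\mu(m)=c$ by Proposition \ref{prop weight}b. This contradicts $\Gamma=\emptyset$. Hence $\varphi$ has at least two non-zero coefficients, and Proposition \ref{prop level} applies to $S$.

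\item
For $m\in\Gamma$, Proposition \ref{prop weight}b,c gives
\[
\|\varphi-\hat\mu(m)e_m\|_2^2=1-2|\hat\mu(m)|^2+|\hat\mu(m)|^2=0.
\]
By continuity, the functions $\hat\mu(m)e_m$, $m\in\Gamma$, all equal $\varphi$ on $\supp(\rho)$. The set $S$ in \eqref{S} is exactly the set where these functions coincide, so $\supp(\rho)\subset S$. Each set in the intersection \eqref{S} is a periodic hyperplane, which is closed, has measure zero, and consists of $|m-n|$ points if $d=1$.

Finally, fix $x_0\in\supp(\rho)\subset S$. Then $S=x_0+G/\Z^d$, where
\[
G=\{x\in\R^d\colon x\cdot(m-n)\in\Z\ \text{ for all }m,n\in\Gamma\}.
\]
If the vectors $p_1,\dots,p_d$ exist, let $P$ be the invertible matrix having them as rows. The group $G$ lies between the lattices $\Z^d$ and $P^{-1}\Z^d$, so it is a lattice.
\end{enumerate}
A measure supported in a null set is singular, and one supported in a finite set is discrete. This gives the remaining assertions.
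\end{proof}

\begin{remark}
\label{rem existence}
Even the weak-$\ast$ compactness behind $\E\neq\emptyset$ is dispensable. If $\E$ were empty, the support assertions would be vacuous, and the proof would lack only a point $x_0\in S$ for the lattice assertion. To find one directly, let $\epsilon=1$, and let $\psi$ be the mean of the unimodular functions $\hat\mu(m)e_m$, $m\in\Gamma$. Every extrapolation $\nu$ satisfies $1=\int\overline\psi\,d\nu\leq\|\nu\|\max|\psi|$. Taking the infimum over $\nu$ shows that $|\psi(x_0)|\geq1$ for some $x_0$. All terms of the mean must agree at this point, so $x_0\in S$.
\end{remark}

\section{Examples}
\label{section examples}

We apply Proposition \ref{prop weight} to two measures from \cite{BL}, rescaled so that $\epsilon=1$. In both, $d=1$ and $\Lambda=\{-1,0,1\}$. The first shows that $\varphi$ need not satisfy \eqref{certificate}.

\begin{example}
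\label{ex certificate}
The measure $\mu=(\delta_0+e^{\pi i/3}\delta_{1/3})/2$ is its own unique minimal extrapolation, and $\Gamma=\emptyset$, see \cite[Example 3.5]{BL}. Hence $\rho=(\delta_0+\delta_{1/3})/2$, and $\varphi$ may be any member of $V$ with $\varphi(0)=1$ and $\varphi(1/3)=e^{\pi i/3}$. One choice is
\[
\varphi(x)=\frac{e^{\pi i/6}+e^{-\pi i/6}e^{2\pi ix}}{\sqrt3},
\qquad
|\varphi(x)|=\frac2{\sqrt3}\,\Big|\cos\Big(\pi x-\frac\pi6\Big)\Big|.
\]
Its maximum modulus is $2/\sqrt3>1$, yet $\{|\varphi|=1\}=\{0,1/3\}$ is precisely the support of $\mu$.
\end{example}

The second shows why $\rho$ is built from many minimal extrapolations, and how the exceptional case $\#\Gamma=1$ appears in the proof.

\begin{example}
Let $\mu=(\delta_0+\delta_{1/2})/2$, as in \cite[Example 3.2]{BL}. Since $\hat\mu(0)=\|\mu\|=1$ and $\hat\mu(\pm1)=0$, we have $\Gamma=\{0\}$, and both $\mu$ and Lebesgue measure belong to $\E$. With the weight $\rho=\mu$ alone, $\varphi(x)=1+i\sin(2\pi x)$ would have properties (b) and (c) of Proposition \ref{prop weight}, although the set $\{|\varphi|=1\}=\{0,1/2\}$ does not support Lebesgue measure. Property (a) forces $\supp(\rho)=\T$, and then $\varphi$ is the monomial $e_0$, to which Proposition \ref{prop level} does not apply.
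\end{example}

\end{document}
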